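\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Internal Reliability of Arbitrarily Many Weakly Coupled Kuramoto-Sakaguchi Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A unit of a network is internally reliable if its replicas converge to it, which is decided by the sign of a transversal Lyapunov exponent. For Kuramoto-Sakaguchi coupling, these exponents have been found analytically for two oscillators. We derive them for any number $N$ of weakly coupled oscillators with generic frequencies, as sums over short feedback loops. Our estimates hold for infinite observation times and all initial conditions. For global coupling, the coupling strength need only be smaller than an inverse power of $\ln N$. For equidistant frequencies and phase shift $\pi/4$, we prove that a finite fraction of the units is reliable and a finite fraction anti-reliable. For slightly disordered frequencies we locate both groups; without a phase shift, the anti-reliable fraction tends to $1-\tanh(\pi/\sqrt{12})\approx0.28$. For independent frequencies, the exponents follow a Cauchy law.\\
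\textbf{keywords:} Kuramoto-Sakaguchi model, reliability, transversal Lyapunov exponent, phase correlations
\end{abstract}

\section{Introduction}
\label{sec:intro}

A driven system is called reliable if repeated presentations of one input produce one response, whatever the initial state. The notion comes from neuroscience~\cite{Mainen}, and both reliable and anti-reliable responses are known for noise-driven oscillators and their networks~\cite{Goldobin,Lin}. Matteuzzi et al.~\cite{Matteuzzi} transferred it to the interior of an autonomous network. A passive replica of a chosen unit is fed with the signals that this unit receives, and a transversal Lyapunov exponent (TLE) shows whether the replica approaches its prototype. For the Kuramoto model they expressed the TLEs through pair correlations. In simulations with a uniform distribution of frequencies, they found that the TLEs scale as $1/N$ and that about $30\%$ of the units, those with peripheral frequencies, are anti-reliable.

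Recently, Pikovsky, Bagnoli and Iubini~\cite{PBI} included the Kuramoto-Sakaguchi (KS) phase shift~\cite{Sakaguchi}. They solved the case $N=2$ and showed that replicas converge to one another at a rate equal to the modulus of the TLE. For $N=3,11,21$, with equidistant frequencies and phase shift $\pi/4$, they observed numerically that fast units are anti-reliable and slow ones reliable. They also remarked that they had never seen all phase oscillators of a network being anti-reliable. To our knowledge, none of these numerical findings has been derived. One obstacle is that the dynamics can be chaotic already at weak coupling~\cite{Popovych,Carlu}, so the invariant distribution is unknown.

Several related weak-coupling expansions exist. Chiba and Paz\'o~\cite{Chiba} used high-order averaging at fixed $N$ to study the stability of a symmetric torus, and pointed out how resonant equidistant frequencies are. Correlations in large ensembles have been treated by a truncated kinetic hierarchy~\cite{Hildebrand}. Le\'on and Paz\'o~\cite{Leon} obtained the phase volume contraction, i.e., the sum of all TLEs, for random couplings by the cavity method. Closest to our approach, L\'egar\'e et al.~\cite{Legare} expanded the hierarchy of Fourier moments of a Kuramoto network without phase shifts. They expand at a fixed observation time and average over the frequencies, and their remainder is not controlled as time grows. Reliability requires an individual unit and an infinite time, and this is the case we treat.

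In this paper, we calculate the individual TLEs for arbitrary $N$, with bounds on the error. Section~\ref{sec:gen} collects relations valid at all couplings and explains why not all units can be anti-reliable. In Section~\ref{sec:net} we close the hierarchy of correlations by an inequality and obtain the TLEs of a general network (Result~1). In Section~\ref{sec:ens} we treat global coupling with the equidistant frequencies of Ref.~\cite{PBI} (Result~2), with slightly disordered frequencies (Result~3), and with independent ones (Result~4). Section~\ref{sec:concl} discusses the range of validity.

\section{General relations for the transversal exponents}
\label{sec:gen}

\subsection{Basic equations}

We consider $N\ge2$ oscillators with arbitrary coupling constants and phase shifts,
\begin{equation}
\dot x_k=\w_k+\sum_{l\ne k}K_{kl}\sin(x_l-x_k-\alpha_{kl})\;.
\label{eq:net}
\end{equation}
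A replica $X_k$ obeys the $k$-th equation with $x_k$ replaced by $X_k$, and it does not act on the network. Linearization in $X_k-x_k$ gives the TLE
\begin{equation}
\lambda_k=-\sum_{l\ne k}K_{kl}\langle\cos(x_l-x_k-\alpha_{kl})\rangle\;.
\label{eq:tle}
\end{equation}
As in Refs.~\cite{Matteuzzi,PBI}, unit $k$ is \textbf{reliable} if $\lambda_k<0$ and \textbf{anti-reliable} if $\lambda_k>0$.

By a \textit{regime} we mean any invariant probability measure of Eq.~\eqref{eq:net} on the torus, and $\langle\cdot\rangle$ is the average over it. Every limit point of the time averages along a trajectory is such a measure. A statement about all regimes therefore covers all initial conditions, whether the motion is regular or chaotic.

Below, $\sup$ is taken over all regimes and $\E$ is the mean over random frequencies. The sign $\lesssim$ denotes an inequality up to an absolute constant. We abbreviate
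\[
a_{kl}=K_{kl}e^{-i\alpha_{kl}},\qquad \w_{kl}=\w_k-\w_l,\qquad L=1+\ln N\;.
\]

\subsection{The sum of the exponents}
\label{sec:sum}

The TLEs are averages of the diagonal entries of the Jacobi matrix, so their sum is the mean divergence of the flow. We can thus use the known fact that phase volume does not expand on average (cf.~\cite{Ruelle}).

Let $D_t$ be the Jacobian determinant of the time-$t$ map. This map is a diffeomorphism of the torus, so the mean of $D_t$ over uniformly distributed initial phases is one. Hence $D_t>t^2$ has probability at most $t^{-2}$. The Borel-Cantelli lemma for integer $t$, together with the boundedness of the divergence, gives $\limsup t^{-1}\ln D_t\le0$ almost surely. Thus, \textit{for almost every initial condition, $\sum_k\lambda_k\le0$, and the units cannot all be anti-reliable.} This holds for every smooth network of phase oscillators and accounts for the remark in Ref.~\cite{PBI}.

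\subsection{Hierarchy of correlations}

For an integer vector $n$, let $|n|=\sum_j|n_j|$ and $C(n)=\langle e^{in\cdot x}\rangle$. The time derivative of $e^{in\cdot x}$ has zero average. With $e_j$ denoting the unit vectors, this gives the stationary version of the Fourier hierarchy (cf.~\cite{Legare}):
\begin{equation}
(n\cdot\w)\,C(n)=\frac i2\sum_jn_j\sum_{m\ne j}\big[a_{jm}C(n+e_m-e_j)-a^*_{jm}C(n-e_m+e_j)\big]\;.
\label{eq:hier}
\end{equation}
We need mainly the pair correlations $G_{lk}=C(e_l-e_k)$ and the three-phase correlations $T^l_{km}=C(2e_l-e_k-e_m)$. In the latter, $l\ne k,m$, while $k=m$ is allowed. For $n=e_l-e_k$ with $l\neq k$, Eq.~\eqref{eq:hier} reads
\begin{equation}
\begin{gathered}
2i\w_{kl}G_{lk}=a_{lk}+a^*_{kl}+\sigma_{lk}-\tau_{lk}\;,\\
\sigma_{lk}=\sum_{m\ne k,l}(a_{lm}G_{mk}+a^*_{km}G_{lm}),\qquad
\tau_{lk}=\sum_{m\ne l}a^*_{lm}T^l_{km}+\sum_{m\ne k}a_{km}(T^k_{lm})^*\;.
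\end{gathered}
\label{eq:pair}
\end{equation}
Equation~\eqref{eq:tle} says that $\lambda_k=-\Re\sum_{l\neq k}a_{kl}G_{lk}$. For distinct frequencies we therefore have the exact representation
\begin{equation}
\lambda_k=\lambda_k^{(2)}-\Re\sum_{l\ne k}\frac{a_{kl}(\sigma_{lk}-\tau_{lk})}{2i\w_{kl}},\qquad
\lambda_k^{(2)}=\frac12\sum_{l\ne k}\frac{K_{kl}K_{lk}\sin(\alpha_{kl}+\alpha_{lk})}{\w_{kl}}\;.
\label{eq:exact}
\end{equation}

\section{Reliability of $N$ weakly coupled phase oscillators}
\label{sec:net}

\subsection{A bound on the correlations}
\label{sec:bound}

Let $|K_{kl}|\le\kappa$, and let every half-open interval of length $\delta$ contain at most $M$ natural frequencies. Our small parameter is $\eta=M\kappa/\delta$, and we assume
\begin{equation}
0<\eta L^2\le\frac1{30}\;.
\label{eq:small}
\end{equation}
In the derivations we rescale time so that $\delta=1$. The results are stated in the original units.

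Each step of the hierarchy involves of order $N$ new correlations, so bounding them one by one would lose a factor $N$. We estimate instead the sums
\[
b_p=\max_{|n|\le p}\sum_{m=1}^N|C(n+e_m)|\;,
\]
which are nondecreasing in $p$ and at most $N$. Since $|C(-n)|=|C(n)|$, Eq.~\eqref{eq:hier} yields
\begin{equation}
|n\cdot\w|\,|C(n)|\le\kappa|n|\,b_{|n|+1}\;.
\label{eq:step}
\end{equation}
Fix $n$ with $|n|\le p$. At most $2M$ of the numbers $n\cdot\w+\w_m$ lie in $[-1,1)$, and for these we use $|C(n+e_m)|\le1$. The inverse moduli of the remaining numbers add up to at most $2M(1+\frac12+\dots+\frac1N)\le2ML$, and for them we apply Eq.~\eqref{eq:step} to $n+e_m$. This gives
\[
b_p\le2M+2\eta L(p+1)\,b_{p+2}\;.
\]
We iterate this inequality $J=\lceil\log_2N\rceil\le1.45L$ times, starting from $p=7$. At each step $p+1\le6+2J\le7L$, so by Eq.~\eqref{eq:small} the coefficient of $b_{p+2}$ is below $1/2$. Consequently, $b_7\le4M+2^{-J}N\le5M$. Returning to Eq.~\eqref{eq:step}, we find that in every regime
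\begin{equation}
|n\cdot\w|\,|C(n)|\le5\eta|n|\qquad\text{for }|n|\le6\;.
\label{eq:key}
\end{equation}
In particular,
\begin{equation}
|C(n)|\le30\,\phi(n)\quad\text{for }|n|\le6,\qquad \phi(n)=\min\Big(1,\frac{\eta}{|n\cdot\w|}\Big)\;.
\label{eq:phi}
\end{equation}
No assumption about resonances has been made. The size of the network enters only through the logarithm in Eq.~\eqref{eq:small}.

\subsection{Contribution of the pair correlations}

In the rest of this section $M=1$, i.e., the frequencies differ pairwise by at least $\delta$. We number them in increasing order, so that $|\w_{kl}|\ge|k-l|$ and $\sum_{l\ne k}|\w_{kl}|^{-1}\le2L$. Equation~\eqref{eq:key} gives $|G_{lk}|\le10\eta/|\w_{kl}|$, and hence
\begin{equation}
|\sigma_{lk}|\le40\eta^2L\;.
\label{eq:sigma}
\end{equation}
By Eq.~\eqref{eq:pair}, $G_{lk}$ differs from $G^0_{lk}=(a_{lk}+a^*_{kl})/(2i\w_{kl})$ by at most $(40\eta^2L+|\tau_{lk}|)/(2|\w_{kl}|)$.

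If $G$ is replaced by $G^0$ in $\sigma_{lk}$, the $\sigma$-term of Eq.~\eqref{eq:exact} becomes
\[
\frac14\Re{\sum_{l,m}}'\left[\frac{a_{kl}a_{lm}(a_{mk}+a^*_{km})}{\w_{kl}\w_{km}}+\frac{a_{kl}a^*_{km}(a_{lm}+a^*_{ml})}{\w_{kl}\w_{ml}}\right],
\]
where the prime means that $k,l,m$ are all different. In the last of the four products we exchange $l$ and $m$ and take the complex conjugate. The quantity $\Re(a_{kl}a_{lm}a^*_{km})$ then appears with the factor
\[
\frac1{\w_{kl}\w_{km}}+\frac1{\w_{kl}\w_{ml}}+\frac1{\w_{km}\w_{lm}}=0\;.
\]
Only the closed triangles survive:
\begin{equation}
\lambda_k^{(3)}=\frac14{\sum_{l,m}}'\;\frac{K_{kl}K_{lm}K_{mk}\cos(\alpha_{kl}+\alpha_{lm}+\alpha_{mk})}{\w_{kl}\w_{km}}\;.
\label{eq:l3}
\end{equation}
The remainder $r_k=\lambda_k-\lambda_k^{(2)}-\lambda_k^{(3)}$ satisfies
\begin{equation}
|r_k|\le80\eta^4L^3+\sum_{l\ne k}\frac{\eta}{2|k-l|}\bigg[|\tau_{lk}|+\frac\eta2\sum_{m\ne k,l}\Big(\frac{|\tau_{mk}|}{|m-k|}+\frac{|\tau_{lm}|}{|l-m|}\Big)\bigg]\;.
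\label{eq:rem}
\end{equation}

\subsection{Contribution of the three-phase correlations}

Let $n=2e_l-e_k-e_m$, so that $|n|=4$ and $C(n)=T^l_{km}$. The vectors $n'=n\pm(e_q-e_j)$ entering its equation in the hierarchy are nonzero, have zero sum of components, and obey $|n'|\le6$. Equations~\eqref{eq:hier} and \eqref{eq:phi} give
\begin{equation}
|T^l_{km}|\le\min\Big(1,\frac{15\eta V}{|n\cdot\w|}\Big),\qquad
V=\sum_j|n_j|\sum_{q\ne j}\sum_\pm\phi\big(n\pm(e_q-e_j)\big)\;.
\label{eq:T}
\end{equation}
The right-hand side does not depend on the regime.

We call the frequencies \textit{nonresonant} if $\nu\cdot\w\ne0$ for all integer vectors $\nu$ with $0<|\nu|\le6$ and $\sum_j\nu_j=0$. This excludes finitely many hyperplanes. For fixed nonresonant frequencies, Eq.~\eqref{eq:T} gives $T=O(\eta^2)$. Then $\tau=O(\eta^3)$ and $r_k=O(\eta^4)$.

In a large network some of the denominators are necessarily small. We show that they matter little by averaging over disorder, a device familiar from localization theory (see, e.g., \cite{Huveneers}). Let the $\w_k$ be independent and uniform on intervals of length $\theta\delta$, where $0<\theta\le1$. The intervals have centers $\w_k^0$ and are separated by gaps of at least $\delta$. For an integer vector $\nu\ne0$, the variable $\nu\cdot\w$ has a density at most $1/\theta$ and lies within $|\nu|/2$ of $\nu\cdot\w^0$. We put $Q=\ln(N/\eta)\ge L$ and use
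\begin{equation}
\int_{-Y}^{Y}\min\Big(1,\frac A{|y|}\Big)dy\le2A\Big(1+\ln_+\frac YA\Big),\qquad \ln_+=\max(\ln,0)\;.
\label{eq:int}
\end{equation}
The estimate has three steps.
\begin{enumerate}
\item For fixed $j$ and a fixed sign, the values $n'\cdot\w^0$ for different $q$ are at least a unit distance apart. At most eight of them lie in $(-4,4)$. By Eq.~\eqref{eq:int} with $Y=7$, each of these has $\E\phi(n')\lesssim\eta Q/\theta$. For the others $|n'\cdot\w|\ge|n'\cdot\w^0|/4$, and the sum of their $\phi(n')$ is $\lesssim\eta L$. Hence $\E V\lesssim\eta Q/\theta$.
\item If $|n\cdot\w|>1/2$, then $7|n\cdot\w|\ge1+|n\cdot\w^0|$. By step~1, this event contributes $\lesssim\eta^2Q/[\theta(1+|n\cdot\w^0|)]$ to the mean of the bound~\eqref{eq:T}.
\item The event $|n\cdot\w|\le1/2$ is possible only if $|n\cdot\w^0|\le5/2$. On this event all the neighbors $n'$ are far from resonance, since $|n'\cdot\w|\ge|\w_{qj}|/2$. Thus $V\le32\eta L$. By Eq.~\eqref{eq:int} with $A=480\eta^2L$, the contribution to the mean is $\lesssim\eta^2LQ/\theta$.
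\end{enumerate}
Together, these steps show that
\[
\E\sup|T^l_{km}|\lesssim\frac{\eta^2Q^2}{\theta\,(1+|2\w_l^0-\w_k^0-\w_m^0|)}\;.
\]
Summing over $m$ gives $\E\sup|\tau_{lk}|\lesssim\eta^3Q^3/\theta$. We insert this in Eq.~\eqref{eq:rem}, use $\eta L\le1$, and arrive at the main formula.

\medskip\noindent
\textbf{Result 1.} \textit{Let the frequencies differ pairwise by at least $\delta$, let $|K_{kl}|\le\kappa$, and let $\eta=\kappa/\delta$ satisfy Eq.~\eqref{eq:small}. Then, in every regime,
\begin{equation}
\begin{aligned}
\lambda_k={}&\frac12\sum_{l\ne k}\frac{K_{kl}K_{lk}\sin(\alpha_{kl}+\alpha_{lk})}{\w_k-\w_l}\\
&+\frac14{\sum_{l,m}}'\;\frac{K_{kl}K_{lm}K_{mk}\cos(\alpha_{kl}+\alpha_{lm}+\alpha_{mk})}{(\w_k-\w_l)(\w_k-\w_m)}+r_k\;.
\end{aligned}
\label{eq:main}
\end{equation}
For nonresonant frequencies, $|r_k|$ is at most $\kappa^4$ times a constant that depends only on the frequencies. For the random frequencies described above,
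\begin{equation}
\E\sup|r_k|\lesssim\frac{\delta}{\theta}\,\eta^4\ln^4\frac N\eta\;.
\label{eq:err}
\end{equation}}

\subsection{Reliability properties}

According to Eq.~\eqref{eq:main}, the leading contributions to a TLE come from the feedback loops through the unit. We look at some consequences.

\paragraph{Two oscillators.} In the notation of Ref.~\cite{PBI}, the frequencies are $\pm1$, the couplings are $\e\cos\beta$ and $\e\sin\beta$, and both shifts equal $\alpha$. Equation~\eqref{eq:main} gives $\pm\frac18\e^2\sin2\beta\sin2\alpha$, the leading term of the exact solution found there.

\paragraph{Normal modes.} Consider the linear network $\dot z_k=i\w_kz_k+\frac12\sum_{l\ne k}a_{kl}z_l$. Its eigenvalue near $i\w_k$ has the usual perturbation series
\[
\mu_k=i\w_k+\sum_{l\ne k}\frac{a_{kl}a_{lk}}{4i\w_{kl}}-{\sum_{l,m}}'\;\frac{a_{kl}a_{lm}a_{mk}}{8\w_{kl}\w_{km}}+O(\kappa^4)\;.
\]
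For fixed nonresonant frequencies, therefore, $\lambda_k=-2\Re\mu_k+O(\kappa^4)$. To this order, a unit is anti-reliable when its linear mode is damped.

\paragraph{Global coupling.} For $K_{kl}=\e/N$ and $\alpha_{kl}=\alpha$ we get
\begin{equation}
\begin{gathered}
\lambda_k=\frac{\e^2}{2N^2}\,h_k\sin2\alpha+\frac{\e^3}{4N^3}\,(h_k^2-s_k)\cos3\alpha+r_k\;,\\
h_k=\sum_{l\ne k}\frac1{\w_{kl}},\qquad s_k=\sum_{l\ne k}\frac1{\w_{kl}^2}\;.
\end{gathered}
\label{eq:glob}
\end{equation}
The first term distinguishes fast from slow units and is even in $\e$. It vanishes for the Kuramoto coupling $\alpha=0$, where the second term takes over. This explains why the patterns in Refs.~\cite{PBI} and \cite{Matteuzzi} are so different.

\paragraph{Possible patterns.} Let the coupling be global with $\sin2\alpha>0$. Since $h_1<0<h_N$, for nonresonant frequencies and small $\e\ne0$ the slowest unit is reliable and the fastest one anti-reliable. Each of the $2^{N-2}$ assignments for the other units also occurs, as the electrostatic argument of Stieltjes~\cite{Szego} shows.

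Choose $F_k=\pm1$ with the desired signs for $1<k<N$. Put $F_N=N$, and fix $F_1$ by $\sum_kF_k=0$. The function
\[
W=\sum_{k<l}\ln(\w_l-\w_k)-\sum_kF_k\w_k
\]
depends only on the gaps $\w_{j+1}-\w_j>0$. Its linear part has the negative coefficients $-\sum_{k>j}F_k$, so $W\to-\infty$ when a gap closes or diverges. Thus $W$ has a maximum, and there $h_k=F_k$ for all $k$. A small shift makes the frequencies nonresonant and keeps these signs. In particular, $N-1$ units can be anti-reliable in all regimes, so the restriction found in Section~\ref{sec:sum} is sharp.

\section{Reliability in Kuramoto-Sakaguchi ensembles}
\label{sec:ens}

From now on $K_{kl}=\e/N\neq0$ and $\alpha_{kl}=\alpha$. When the frequencies fill a fixed range, their spacing is of order $1/N$, so $\kappa/\delta$ is of order $|\e|$. The admissible couplings therefore shrink only logarithmically with $N$.

\subsection{Equidistant frequencies}

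The ensemble of Ref.~\cite{PBI} has
\begin{equation}
\w_k=-1+\frac{2(k-1)}{N-1},\qquad\alpha=\frac\pi4\;.
\label{eq:lat}
\end{equation}
Here $\delta=2/(N-1)$, $M=1$ and $\eta=|\e|(N-1)/(2N)$. After rescaling time, $\w_{kl}=k-l$ and $h_k=\sum_{l\neq k}1/(k-l)$. These frequencies are resonant, so we go back to the exact Eq.~\eqref{eq:exact}.

The resonant terms of $\tau_{lk}$ are $T^l_{k,2l-k}$ and $(T^k_{l,2k-l})^*$, whenever the indices exist. By Eq.~\eqref{eq:key}, $|T^l_{km}|\le20\eta/|2l-k-m|$ for all other terms, so these add up to at most $80\eta^2L$ in $\tau_{lk}$. The second resonant term cancels from Eq.~\eqref{eq:exact}: under $l\to2k-l$ it is unchanged, while $k-l$ changes sign. Keeping the first one and using Eq.~\eqref{eq:sigma}, we obtain
\[
\Big|\lambda_k-\frac{\eta^2}2y_k\Big|\le120\eta^3L^2\;,
\]
where
\begin{equation}
y_k=h_k-\rho_k,\qquad\rho_k=\sum_{d\ne0}\frac{\langle\sin(x_k-2x_{k-d}+x_{k-2d})\rangle}{d}\;.
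\label{eq:y}
\end{equation}
The sum runs over all $d$ with $1\le k-2d\le N$. In the original units,
\begin{equation}
\lambda_k=\frac{\e^2(N-1)}{4N^2}\,(y_k+\chi_k),\qquad|\chi_k|\le120|\e|L^2\;.
\label{eq:latl}
\end{equation}
The term $\rho_k$ depends on the regime. We now show that no regime can make it compensate $h_k$.

\begin{enumerate}
\item \textit{The extreme units.} For $k=N$, only $1\le d\le(N-1)/2$ occur in $\rho_k$. Hence
\[
y_N\ge\sum_{(N-1)/2<d\le N-1}\frac1d\ge\frac12\;,
\]
and in the same way $y_1\le-1/2$.

\item \textit{The first moment.} Let $\psi_{l,d}=x_{l+d}-2x_l+x_{l-d}$ with $d>0$. There are at most $(N-1)^2/4$ such triples. Each of them enters $\rho_{l+d}$ and $\rho_{l-d}$ with the opposite weights $\pm1/d$. Also, $\sum_kh_k=0$ and $\sum_kkh_k=N(N-1)/2$. Therefore
\begin{equation}
\sum_ky_k=0,\qquad\sum_kky_k\ge\frac{N-1}2+2\sum_{l,d}\langle1-\sin\psi_{l,d}\rangle\;.
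\label{eq:mom}
\end{equation}

\item \textit{Frustration of the resonances.} The angles $\psi$ cannot all be near $\pi/2$, because every five-term progression of indices gives the identity
\[
\psi_{l-d,d}+2\psi_{l,d}+\psi_{l+d,d}=\psi_{l,2d}\;.
\]
Write these four angles as $\pi/2+\xi_i$ modulo $2\pi$, with $|\xi_i|\le\pi$. Then $|\xi_1+2\xi_2+\xi_3-\xi_4|\ge\pi/2$, and the Cauchy-Schwarz inequality gives $\sum\xi_i^2\ge\pi^2/28$. Since $1-\cos\xi\ge2\xi^2/\pi^2$, the four values of $1-\sin\psi$ add up to at least $1/14$.

For $N\ge4$ there are at least $(N-4)^2/8$ five-term progressions, and each triple is used in at most four of them. Equation~\eqref{eq:mom} then gives
\[
\sum_kky_k\ge\frac{N-1}2+\frac{(N-4)^2}{224}\ge\frac{N^2}{224}\;.
\]
For $N=2,3$ the last bound follows from the term $(N-1)/2$ alone. Because $\sum y_k=0$, we also have $\sum ky_k\le\frac N2\sum|y_k|$. Consequently,
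\begin{equation}
\sum_{y_k>0}y_k=\sum_{y_k<0}|y_k|\ge\frac N{224}\;.
\label{eq:l1}
\end{equation}

\item \textit{The mean square.} It remains to exclude that a few units carry the sums~\eqref{eq:l1}. We use the theorem of Lacey and Thiele on the bilinear Hilbert transform~\cite[Theorem~1]{LT}. A special case of it states that, for Schwartz functions $U,U'$,
\[
B(y)=\text{p.v.}\!\int U(y-t)\,U'(y-2t)\,\frac{dt}t\qquad\text{obeys}\qquad\|B\|_2\lesssim\|U\|_4\|U'\|_4\;.
\]
Fix a smooth bump $w$ that is positive on $(-\frac1{10},\frac1{10})$ and zero elsewhere. For given phases, put
\[
U(y)=\sum_le^{-2ix_l}w(y-l),\qquad U'(y)=\sum_le^{ix_l}w(y-l)\;.
\]
Then $\|B\|_2^2\lesssim N$. Let $y=k+s$ with $|s|\le\frac1{20}$. The integrand vanishes unless $t=d+v$ with integer $d$ and $|v|\le\frac3{20}$, and then only the bumps at $k-d$ and $k-2d$ contribute. The term $d=0$ is bounded, and otherwise $1/t=1/d+O(d^{-2})$. Thus
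\[
B(k+s)=I(s)\sum_{d\ne0}\frac{e^{i(x_{k-2d}-2x_{k-d})}}d+O(1)\;,
\]
where $I(s)=\int w(s-v)w(s-2v)\,dv$ is bounded away from zero. Integrating $|B|^2$ over these $y$ shows that the squared moduli of the sums over $d$ add up to $\lesssim N$, whatever the phases. Averaging gives $\sum\rho_k^2\lesssim N$. Hilbert's inequality gives $\sum h_k^2\le\pi^2N$. Hence $\sum y_k^2\le c_1N$ with an absolute constant $c_1$.
\end{enumerate}

By Eq.~\eqref{eq:l1}, the values $y_k\ge1/448$ add up to at least $N/448$. By step~4 and the Cauchy-Schwarz inequality, there are at least $N/(448^2c_1)$ of them. The same holds for the values $y_k\le-1/448$. If $120|\e|L^2\le1/896$, the correction $\chi_k$ in Eq.~\eqref{eq:latl} changes these values by at most half their size. We have proved the following.

\medskip\noindent
\textbf{Result 2.} \textit{There are absolute constants $c,c'>0$ such that, for the ensemble~\eqref{eq:lat} with any $N\ge2$ and $0<|\e|\le c/(1+\ln N)^2$, the following holds in every regime.
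\begin{itemize}
\item The slowest unit is reliable and the fastest one is anti-reliable.
\item At least $cN$ units have $\lambda_k\ge c\,\e^2/N$, and at least $cN$ units have $\lambda_k\le-c\,\e^2/N$.
\item The root mean square of the TLEs lies between $c\,\e^2/N$ and $c'\e^2/N$.
\end{itemize}}

The coexistence seen in Ref.~\cite{PBI} for three ensemble sizes thus occurs for all sizes and for both signs of a weak coupling.

\subsection{Slightly disordered frequencies}

A small disorder suppresses the resonances, and then almost every unit can be classified. We displace each frequency in Eq.~\eqref{eq:lat} independently and uniformly within a centered interval of length $\theta/(N-1)$, and allow any fixed $\alpha$. Result~1 applies with $\delta=1/(N-1)$ and $\eta=|\e|(N-1)/N$. We consider the limit
\begin{equation}
N\to\infty,\qquad\theta\to0,\qquad\frac{|\e|}{\theta}\ln^4\frac N{|\e|}\to0\;.
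\label{eq:lim}
\end{equation}
One example is $\theta=1/\ln N$ and $\e=1/\ln^6N$.

By Eq.~\eqref{eq:err}, $\E\sup N|r_k|=o(|\e|^3)$ uniformly in $k$. Markov's inequality shows that, with probability tending to one, $\sup N|r_k|=o(|\e|^3)$ for all but $o(N)$ units.

The displacements change $1/\w_{kl}$ by $O(\theta N/|k-l|^2)$ and $1/\w_{kl}^2$ by $O(\theta N^2/|k-l|^3)$, and both changes are summable over $l$. For the undisplaced frequencies, $h_k$ is $(N-1)/2$ times a difference of two harmonic numbers, and $s_k$ is $(N-1)^2/4$ times a partial sum of $\sum_{d\ne0}d^{-2}=\pi^2/3$. Thus, uniformly for $\w_k$ in any closed subinterval of $(-1,1)$,
\[
\frac{h_k}N=\frac{\ell(\w_k)}2+o(1),\qquad\frac{s_k}{N^2}=\frac{\pi^2}{12}+o(1),\qquad\ell(\w)=\ln\frac{1+\w}{1-\w}\;.
\]
Substitution in Eq.~\eqref{eq:glob} gives the profile of the TLEs.

\medskip\noindent
\textbf{Result 3.} \textit{In the limit~\eqref{eq:lim}, with probability tending to one, all but $o(N)$ units obey in every regime
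\begin{equation}
N\lambda_k=\frac{\e^2}4\big[\ell(\w_k)+o(1)\big]\sin2\alpha+\frac{\e^3}{16}\Big[\ell(\w_k)^2-\frac{\pi^2}3\Big]\cos3\alpha+o(|\e|^3)\;.
\label{eq:prof}
\end{equation}
Up to $o(N)$ exceptions, the units are therefore divided as follows.
\begin{itemize}
\item For $0<\alpha<\pi/2$ and either sign of $\e$, the faster half is anti-reliable and the slower half is reliable.
\item For $\alpha=0$ and $\e>0$, the units with $|\w_k|>\tanh(\pi/\sqrt{12})$ are anti-reliable and the others are reliable. The anti-reliable fraction tends to
\[
1-\tanh\frac{\pi}{\sqrt{12}}=0.280\ldots
\]
For $\e<0$ the two groups are exchanged.
\end{itemize}}

This fraction is close to the roughly $30\%$ of peripheral units reported in Ref.~\cite{Matteuzzi}. Similarly, for $N=11$ and $\alpha=\pi/4$, the first term of Eq.~\eqref{eq:glob} is positive exactly for $k\ge7$. These are the units found anti-reliable for both signs of $\e$ in Ref.~\cite{PBI}. The simulations used exactly equidistant frequencies and stronger couplings, so they lie outside the range of Result~3 and the agreement is only indicative.

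\subsection{Independent frequencies}

Finally, let one unit have a given frequency $\w_k=\w$, and let the others be drawn independently from a density $g\le g_0$. We assume that $g$ is Lipschitz near $\w$ and that $g(\w)>0$. Neighboring frequencies can now be arbitrarily close, and some oscillators may lock. We take $N\to\infty$ with $\e\ln^3N\to0$.

We choose $\delta=1/(Ng_0)$. In rescaled units, each random frequency has a density at most $1/N$, and $\kappa=|\e|g_0$. Let $p_j\le1/N$ be the probability of the interval $[j,j+1)$. The probability that some such interval holds $q$ or more random frequencies is at most $\sum_j(Np_j)^q/q!\le N/q!$. This tends to zero for $q=\lceil\ln N\rceil$. With probability tending to one, Section~\ref{sec:bound} thus applies with $M=2q$. We have $\eta Q^2\to0$, where again $Q=\ln(N/\eta)$. Moreover, with probability at least $1-2/Q$, all $|\w_{kl}|\ge1/Q$.

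On these two events we bound every correlation in $\sigma_{lk}$ and $\tau_{lk}$ by Eq.~\eqref{eq:phi}. The two terms $T^l_{kk}$ and $T^k_{ll}$ are $\lesssim\eta Q$. Each of the other terms contains a third index $m$, and its bound has the form $30\min(1,\eta/|\w_m-y|)$ with $y$ determined by $\w_k$ and $\w_l$. By Eq.~\eqref{eq:int} with $Y=N$, the mean of this bound over $\w_m$ is $\lesssim\eta Q/N$.

For given $\w_l$, the resulting bound on $|\sigma_{lk}|+|\tau_{lk}|$ therefore has a mean $\lesssim\kappa\eta Q$. The mean of $1/|\w_{kl}|$, restricted to $|\w_{kl}|\ge1/Q$, is $\lesssim Q/N$. By Eq.~\eqref{eq:exact}, the mean of $\sup|\lambda_k-\lambda_k^{(2)}|$, restricted to the two events, is $\lesssim\kappa^2\eta Q^2=o(\kappa^2)$. In the original units this says that
\[
\sup\Big|\frac{N\lambda_k}{\e^2}-\frac{h_k}{2N}\sin2\alpha\Big|\to0\qquad\text{in probability.}
\]

Now $h_k$ is a sum of $N-1$ independent copies of $Z=1/(\w-\w_l)$, which belongs to the classical domain of attraction of the Cauchy law~\cite{Feller}. Indeed, dominated convergence gives, as $t\to0$,
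\begin{align*}
\E(1-\cos tZ)&=|t|\int g(\w-|t|v)\Big(1-\cos\frac1v\Big)dv=\pi g(\w)|t|+o(t)\;,\\
\E\sin tZ&=\int_0^\infty[g(\w-v)-g(\w+v)]\sin\frac tv\,dv=t\,\tilde g(\w)+o(t)\;,
\end{align*}
where $\tilde g(\w)=\text{p.v.}\int g(\w')\,d\w'/(\w-\w')$. The characteristic function of $h_k/N$ thus tends to $\exp[it\tilde g(\w)-\pi g(\w)|t|]$.

\medskip\noindent
\textbf{Result 4.} \textit{If $N\to\infty$ and $\e\ln^3N\to0$, then, however the regime is selected,
\begin{equation}
\frac{N\lambda_k}{\e^2}\to\frac{\sin2\alpha}2\big[\tilde g(\w)+\pi g(\w)\,\zeta\big]
\end{equation}
in distribution, where $\zeta$ is a standard Cauchy variable. For $0<\alpha<\pi/2$, the probability that the unit is anti-reliable tends to
\begin{equation}
\frac12+\frac1\pi\arctan\frac{\tilde g(\w)}{\pi g(\w)}\;.
\label{eq:prob}
\end{equation}}

For the Lorentzian density $g(\w)=1/[\pi(1+\w^2)]$ one has $\tilde g/(\pi g)=\w$. The probability~\eqref{eq:prob} is then equal to the fraction of oscillators slower than the given one.

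\section{Conclusions}
\label{sec:concl}

We have extended the analytic description of internal reliability from two KS oscillators to weakly coupled networks of any size. The basic tool is the bound~\eqref{eq:key} on the phase correlations, which needs no knowledge of the attractor. It leads to the loop formula~\eqref{eq:main}. For global coupling, it establishes the coexistence of reliable and anti-reliable units, the $1/N$ scaling of their exponents, and the different roles of fast and peripheral units with and without a phase shift. Combined with the relation $\Lambda_{\rm attr}=-|\lambda|$ of Ref.~\cite{PBI}, the same formulas give the rate at which replicas merge.

Two limitations remain. First, the coupling must decrease with $N$, although only logarithmically, and we have not optimized the constants. We prove nothing about the individual exponents at fixed $\e$ as $N\to\infty$, or near the synchronization transition. Second, for exactly equidistant frequencies the resonant term $\rho_k$ is only bounded, so the individual inner units are not classified. Its value is determined by the slow dynamics of the combination phases, and finding it would require knowledge of the invariant distribution.

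\end{document}
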